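\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\Nr}{\operatorname{Nr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

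\title{Expansion of small sets in arithmetic Ramanujan graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in Morgenstern's Ramanujan graphs of large degree on $n$ vertices, all sets of size at most $n^{1/2-\varepsilon}$ expand losslessly.
By examples of Kamber and Kaufman, the exponent $\frac12$ is optimal.
For the graphs of Lubotzky, Phillips, and Sarnak we obtain the exponent $\frac5{12}$.
In both cases the previous exponent was $\frac13$, which comes from the girth.
The proof shows that a random walk confined to a subgraph keeps gaining entropy well beyond the injectivity radius.
It combines a non-divergence estimate with B\'ezout's theorem and with a determinant argument, respectively.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an $(r+1)$-regular graph on $n$ vertices.
For a set $S$ of vertices we write $N(S)$ for the set of vertices with at least one neighbor in $S$, so that $|N(S)|\leq (r+1)|S|$.
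We say that a family of regular graphs is \emph{lossless up to size $n^\sigma$} if for every $\varepsilon>0$ we have
\begin{align*}
|N(S)| \geq (1-\varepsilon)(r+1)|S| \quad\text{for all $S$ with } |S|\leq n^\sigma,
\end{align*}
provided that $r$ is large enough and that $n$ is large enough in terms of $r$.

Random regular graphs are lossless even for sets of small linear size, and this property has many uses in coding theory and complexity theory; see \cite{HLW}.
Explicit examples were recently built by Hsieh, Lubotzky, Mohanty, Reiner, and Zhang \cite{HLMRZ} from a graph product.
It is an older problem to determine how far losslessness extends in the classical arithmetic expanders, of which there are two standard families.
\begin{itemize}
\item The \emph{LPS graphs} of Lubotzky, Phillips, and Sarnak \cite{LPS} and Margulis \cite{Margulis} are Cayley graphs of $\PSL_2(\F_q)$ or $\PGL_2(\F_q)$. Here $r=p$ and $q$ are primes.
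\item The \emph{Morgenstern graphs} \cite{Morgenstern} are Cayley graphs of $\PSL_2(\F_{r^\ell})$ or $\PGL_2(\F_{r^\ell})$. Here $r$ is any prime power.
\end{itemize}
We recall both constructions in \S\ref{sec:graphs}.

\subsection{Expansion from eigenvalues and girth}
These graphs are Ramanujan.
Kahale \cite{Kahale} deduced from this that a set $S$ of size $o(n)$ satisfies $|N(S)|\geq(\frac12-o(1))(r+1)|S|$ and induces average degree at most $1+\sqrt r+o(1)$.
He also showed that the factor $\frac12$ cannot be improved for nearly Ramanujan graphs in general.
For smaller sets one can use the girth instead, which in the bipartite case is at least $\frac43\log_r n-O(1)$.

\begin{theorem}[{\cite{Kahale}}]\label{thm:Kahale}
The bipartite LPS and Morgenstern graphs are lossless up to size $n^\sigma$ for every $\sigma<\frac13$.
\end{theorem}

The passage from girth to expansion has been refined by McKenzie and Mohanty \cite{MM}, by Hsieh, McKenzie, Mohanty, and Paredes \cite{HMMP}, and by Chen \cite{Chen}.
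To our knowledge, the exponent $\frac13$ has not been improved for either family.
In the same way, the Moore bound \cite{AHL} shows that $n^\sigma$ vertices induce average degree $O(r^{3\sigma/2})$, which is better than the spectral bound only for $\sigma<\frac13$.

\subsection{Expansion beyond the girth}
It was long expected that these graphs are lossless up to linear size.
Kamber and Kaufman disproved this using closed orbits of subgroups.

\begin{theorem}[{\cite[Thm.~1.1]{KK}}]\label{thm:KK}
For every odd prime power $r$, infinitely many Morgenstern graphs of degree $r+1$ contain a non-empty set $S$ with $|S|=O(\sqrt n)$ and $|N(S)|=\frac12(r+1)|S|$.
\end{theorem}

The exponent at which the Morgenstern graphs cease to be lossless therefore lies between $\frac13$ and $\frac12$.
Our first result determines it.

\begin{theorem}\label{thm:main}
Let $X$ be a Morgenstern graph of degree $r+1$ on $n$ vertices, with $n$ sufficiently large in terms of $r$.
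Let $\sigma>0$. Then every set $S$ with $|S|\leq n^\sigma$ satisfies
\begin{align*}
|N(S)|\geq (r-2r^{2\sigma})|S|
\end{align*}
and induces a subgraph of average degree at most $2+3r^{\sigma}$.
\end{theorem}

Thus the family of Morgenstern graphs is lossless up to size $n^\sigma$ for every $\sigma<\frac12$, and for no $\sigma>\frac12$.
Over the integers we prove the following.

\begin{theorem}\label{thm:LPS}
Let $X$ be an LPS graph of degree $p+1$ on $n$ vertices, with $n$ sufficiently large in terms of $p$.
Let $\sigma>0$. Then every set $S$ with $|S|\leq n^\sigma$ satisfies
\begin{align*}
|N(S)|\geq (p-2p^{12\sigma/5})|S|
\end{align*}
and induces a subgraph of average degree at most $2+3p^{6\sigma/5}$.
In particular, the LPS graphs are lossless up to size $n^\sigma$ for every $\sigma<\frac5{12}$.
\end{theorem}

We do not expect the exponent $\frac5{12}$ to be optimal.
Kamber and Kaufman conjecture that closed orbits are the only obstruction to lossless expansion, and we do not prove that conjecture.

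Both theorems follow from a more precise statement.
For integers $a,b\geq1$, an \emph{$(a,b)$-pair} consists of two non-empty sets of vertices $A,B$, not necessarily disjoint, such that every vertex of $A$ has at least $a+1$ neighbors in $B$ and every vertex of $B$ has at least $b+1$ neighbors in $A$.

\begin{theorem}\label{thm:pairs}
Let $(A,B)$ be an $(a,b)$-pair in $X$.
\begin{enumerate}
\item If $X$ is a Morgenstern graph over $\F_{r^\ell}$, then for a constant $C=C(r)$
\begin{align*}
|A|\geq \ell^{-C}\,2^{-\ell}\,(ab)^{3\ell/2}.
\end{align*}
\item If $X$ is an LPS graph over $\F_q$, then for every $\varepsilon>0$
\begin{align*}
|A|\gg_{p,\varepsilon} q^{-\varepsilon}(ab)^{\frac54\log_p q}.
\end{align*}
\end{enumerate}
\end{theorem}

The girth gives the exponents $\ell$ and $\log_pq$ in place of $\frac32\ell$ and $\frac54\log_pq$.
The bound in (1) is attained up to a factor $2^{\ell}\ell^{O(1)}$ in Examples~\ref{ex:KK} and~\ref{ex:subfield}.

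The case $(a,b)=(r,1)$ applies to $(S,N(S))$ whenever $S$ is non-empty and no vertex has exactly one neighbor in $S$.
For instance, a non-zero vector in the kernel of the adjacency matrix of a Morgenstern graph, over any field, has support of size at least $n^{\frac12-\frac{1}{3\log_2r}-o(1)}$.
Kernel vectors with support $O(\sqrt n)$ are constructed in \cite{KK}.

Let us describe the method and its antecedents.
We run a non-backtracking walk between $A$ and $B$ and bound the number of its trajectories with a given endpoint.
Such trajectories are quaternions of equal norm in one residue class.
Their number is governed by a lattice attached to the trajectory.
The walk is controlled by the unknown sets $A,B$, but it makes a genuine choice at least every second step, and this is enough for the lattice to have no very short vectors with probability at least $\frac12$.

This last step is a variant of the quantitative non-divergence of Kleinbock and Margulis \cite{KM}, which was extended to fractal measures in \cite{KLW} and to ultrametric fields in \cite{KT,Ghosh}.
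We give a direct proof, using concave weights as in \cite{EMM}.
Over function fields the lattice is a tangent lattice, as in Peyre's notion of freeness \cite{Peyre}, and we conclude by B\'ezout's theorem.
Over $\Z$ we linearize the norm equation and apply the simplest case of the determinant method \cite{Jarnik,BP,HB}.
Kim, Wieser, and Yang \cite{KWY} combine linearization and the determinant method to obtain more than half of the maximal entropy for toral periods.
The Ramanujan property is not used.

\section{Proofs}

\subsection{Quaternions and graphs}\label{sec:graphs}
Each family is defined by a quaternion order $R$ with center $\fo$, two primes $\pi,g\in\fo$ with $|\fo/\pi|=r$, and a set $\Sigma\subset R$.
We write $x\mapsto\bar x$ for conjugation, $\Nr(x)=x\bar x$, and $\Tr(x)=x+\bar x$.

For the LPS graphs, $\fo=\Z$ and $R=\Z[\mathrm i,\mathrm j,\mathrm k]$.
The primes $\pi=p$ and $g=q>2\sqrt p$ are distinct and congruent to $1$ modulo $4$.
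The set $\Sigma$ consists of the elements $s\equiv1\bmod 2R$ of norm $p$ and positive trace.

For the Morgenstern graphs, $R=\F_{r^2}\{\tau\}$ is the twisted polynomial ring with $\tau\alpha=\alpha^r\tau$ for $\alpha\in\F_{r^2}$.
Its center is $\fo=\F_r[u]$, where $u=\tau^2$.
For $\alpha,\beta\in\F_{r^2}[u]$ we have
\begin{align*}
\overline{\alpha+\beta\tau}=\bar\alpha-\beta\tau,\qquad
\Nr(\alpha+\beta\tau)=\alpha\bar\alpha-u\beta\bar\beta,
\end{align*}
where the bar raises coefficients to the $r$-th power.
We take $\pi=1-u$, an irreducible $g\in\F_r[u]$ of even degree $\ell$, and
\begin{align*}
\Sigma=\{1+\gamma\tau:\gamma\in\F_{r^2},\ \gamma^{r+1}=1\}.
\end{align*}
(The variable in \cite{Morgenstern} is $1-u$, and for odd $r$ one rescales $\tau$ by an element of $\F_{r^2}$ of norm $-1$.)

In both cases $\Sigma$ consists of $r+1$ elements of norm $\pi$ and is closed under conjugation, and $R/gR\simeq\Mat_2(\fo/g)$.
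Let $G\leq\PGL_2(\fo/g)$ be the group generated by the image of $\Sigma$; it contains $\PSL_2(\fo/g)$ by \cite{LPS,Morgenstern}.
The graph $X$ has vertex set $G$, with $x$ joined to $xs$ for $s\in\Sigma$.
In particular $n\leq q^3$, respectively $n\leq r^{3\ell}$.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:LPS} assuming Theorem~\ref{thm:pairs}]
Let $(A,B)$ be an $(a,b)$-pair with $|A|\leq n^\sigma$.
Theorem~\ref{thm:pairs} gives
\begin{align*}
ab\leq(2^{2/3}+o(1))r^{2\sigma},\quad\text{respectively}\quad ab\leq(1+o(1))p^{12\sigma/5},
\end{align*}
as $n\to\infty$, uniformly in $\sigma$.
For large $n$ we thus have $ab\leq D$, where $D=2r^{2\sigma}$, respectively $D=2p^{12\sigma/5}$.

Let $S$ be non-empty with $|S|\leq n^\sigma$, and let $B$ be the set of vertices with at least two neighbors in $S$.
As $(S,B)$ is not a $(\lfloor D\rfloor+1,1)$-pair, some $x\in S$ has at most $D+1$ neighbors in $B$.
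Hence $|N(S)|\geq|N(S\setminus\{x\})|+r-D$, and induction gives $|N(S)|\geq(r-D)|S|$.

If $S$ induces average degree $\delta>2$, then some non-empty $A\subset S$ induces minimum degree at least $\delta/2$.
So $(A,A)$ is an $(a,a)$-pair with $a=\lceil\delta/2\rceil-1$, and $\delta\leq2+2\sqrt D$.
\end{proof}

\begin{example}\label{ex:KK}
In our notation, the construction of \cite{KK} reads as follows.
Let $r$ be odd and let $g$ be the minimal polynomial of an element of order $r^{\ell/2}+1$.
We have $(1+\gamma\tau)^2=(1+u)(1+\gamma\tau')$ with $\tau'=2\tau/(1+u)$.
The element $\tau'^2=4u/(1+u)^2$ is invariant under $u\mapsto1/u$, so modulo $g$ it lies in $\F_{r^{\ell/2}}$.
Hence the squares of the generators generate a subgroup $A$ of order $O(r^{3\ell/2})$.
For $x\in A$ the vertex $xs$ is adjacent to both $x$ and $xs^2$, so $(A,N(A))$ is an $(r,1)$-pair.
\end{example}

\begin{example}\label{ex:subfield}
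Let $r=r_0^m$ with $m$ odd, and let $g\in\F_{r_0}[u]$ be irreducible of even degree $\ell$ coprime to $m$.
The $r_0+1$ generators with $\gamma\in\F_{r_0^2}$ generate a subgroup $A$ of order at most $r_0^{3\ell}$, and $(A,A)$ is an $(r_0,r_0)$-pair.
So the exponent $\sigma$ in the degree bound of Theorem~\ref{thm:main} is optimal at $\sigma=1/m$.
\end{example}

\subsection{Walks in a subgraph}\label{sec:walk}
Let $K$ be the fraction field of $\fo$, and let $\cO\subset K_\pi$ be the completions at $\pi$, with $|\pi|_\pi=r^{-1}$.
Then $R\otimes\cO\simeq\Mat_2(\cO)$, with $\Nr$ corresponding to the determinant and conjugation to the adjugate.
Modulo $\pi$, every $s\in\Sigma$ has rank one, and its kernel is the image of $\bar s$.
Fix $s_0\in\Sigma$, and choose the isomorphism so that the image of $\bar s_0$ modulo $\pi$ is spanned by $(1,0)^T$.

By a \emph{word} of length $k$ we mean a product $w=s_1\cdots s_k$ with $s_j\in\Sigma$ and $s_j\neq\bar s_{j-1}$ for $1\leq j\leq k$.
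The next lemma is the usual description of the Bruhat--Tits tree.

\begin{lemma}\label{lem:coding}
For every word $w=s_1\cdots s_k$ there is $z=z(w)\in\cO$ such that
\begin{align*}
s_1\cdots s_j\in\mat{\pi^j}{z}{0}{1}\GL_2(\cO)\qquad(1\leq j\leq k).
\end{align*}
The class $z\bmod\pi^j$ and the sequence $(s_1,\ldots,s_j)$ determine each other.
In particular, the element $w\in R$ determines its letters.
\end{lemma}

\begin{proof}
If $s,s'\in\Sigma$ satisfy $\bar s's\in\pi R$, then $s=s'$.
Indeed, in the LPS case $\bar s's/p$ is a unit congruent to $1$ modulo $2$, so $s=\pm s'$, and both traces are positive.
In the Morgenstern case the coefficient of $\tau$ in $\bar s's$ is the constant $\gamma-\gamma'$, which must then vanish.
So the elements of $\Sigma$ have distinct images modulo $\pi$.

It follows that $s_1\cdots s_j$ is non-zero modulo $\pi$ and has the same image as $s_1$, which is not the span of $(1,0)^T$.
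The lattice $L_j=s_1\cdots s_j\cO^2$ therefore contains a vector $(z_j,1)^T$.
Having index $r^j$, it is spanned by this vector and $(\pi^j,0)^T$.
Since $L_k\subset L_j$, we may take $z_j=z_k$ for all $j$.
Finally, $L_j$ determines $s_1$ through its image modulo $\pi$, then $s_1^{-1}L_j$ determines $s_2$, and so on.
\end{proof}

Let $(A,B)$ be an $(a,b)$-pair.
Then $ab\leq r^2$, and we may assume $ab\geq2$ since Theorem~\ref{thm:pairs} is otherwise trivial.
Fix $x_0\in A$ and an even integer $k$.
For $j=1,\ldots,k$ choose $s_j$ uniformly among the elements $s\neq\bar s_{j-1}$ of $\Sigma$ for which $x_0s_1\cdots s_{j-1}s$ lies in $B$ (if $j$ is odd) or in $A$ (if $j$ is even).
There are at least $a$, respectively $b$, choices.
This defines a random word $w$ with $x_0w\in A$, which takes each value with probability at most $(ab)^{-k/2}$.

By Lemma~\ref{lem:coding}, the random element $z=z(w)$ satisfies
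\begin{align}\label{eq:spread}
\mathbb P\big(z\equiv z'\bmod\pi^{j+m}\ \big|\ z\bmod\pi^j\big)\leq2^{-\lfloor m/2\rfloor}
\end{align}
for all $z'\in\cO$ and all $j,m\geq0$ with $j+m\leq k$.

\textbf{Conclusion:}
Suppose that we can declare certain words of length $k$ to be \emph{good}, in such a way that $w$ is good with probability at least $\frac12$ and every element of $G$ is the image of at most $L$ good words.
Summing over the endpoints $x_0w\in A$, we obtain
\begin{align}\label{eq:conclusion}
|A|\geq\frac{(ab)^{k/2}}{2L}.
\end{align}

Two words $w_0,w_1$ of length $k$ with the same image in $G$ satisfy $w_1\equiv\lambda w_0\bmod g$ for some $\lambda\in\fo/g$.
Both have norm $\pi^k$, so $\lambda=\pm1$.
Expanding the norm, we find
\begin{align}\label{eq:collision}
\pm w_1=w_0+gy\quad\text{with }y\in R,\qquad \Tr(y\bar w_0)+g\Nr(y)=0.
\end{align}
It is the solutions of this equation that we have to count.

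\subsection{A non-divergence estimate}
Let $t$ be a variable.
For $z\in\cO$, $j\geq0$, and $f=\sum_if_i(t-z)^i\in K_\pi[t]$, put $|f|_{z,j}=\max_i|f_i|_\pi r^{-ij}$.
By Gauss's lemma this is multiplicative, and so extends to a non-archimedean absolute value on $K_\pi(t)$.
If $f=c\prod_\alpha(t-\alpha)$ over an algebraic closure, then
\begin{align}\label{eq:roots}
|f|_{z,j}=|c|_\pi\prod_\alpha\max\{|z-\alpha|_\pi,r^{-j}\}.
\end{align}
In particular, $|f|_{z,j}$ depends only on $z\bmod\pi^j$.
For a vector or matrix, $\norm{\cdot}_{z,j}$ denotes the maximum of $|\cdot|_{z,j}$ over the entries.

Let $V$ be a $K$-vector space of dimension $d\in\{3,4\}$ with a fixed basis.
For a non-archimedean place $v$ of $K$, let $\norm{\cdot}_v$ be the maximum norm on $\bigwedge^iV$ defined by this basis.
At the archimedean place, if there is one, we use the norm induced by some Euclidean structure.
Absolute values are normalized so that the product formula holds.

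Let $M(t)$ be a $d\times d$ matrix over $K_\pi[t]$, with entries of degree at most two and with non-zero constant determinant.
For a subspace $W\subset V$ of dimension $i$, choose a non-zero $\omega\in\bigwedge^iW$ and define
\begin{align*}
H_{z,j}(W)=\norm{(\wedge^iM(t))\,\omega}_{z,j}\prod_{v\neq\pi}\norm{\omega}_v.
\end{align*}
This does not depend on $\omega$.
We have $H_{z,j}(0)=1$ and $H_{z,j}(V)=\Delta^d$ for a number $\Delta>0$ independent of $z$ and $j$.
We write $H_0$ for $H_{z,0}$, which is independent of $z$.

\begin{proposition}\label{prop:nondiv}
There is a constant $C_0=C_0(r)>0$ with the following property.
Suppose that $H_0(W)\geq\Delta^{\dim W}$ for all subspaces $W\subset V$.
Let $k\geq2$ and let $z\in\cO$ be a random element satisfying \eqref{eq:spread}.
Then, with probability at least $\frac12$, every line $W\subset V$ satisfies $H_{z,k}(W)\geq k^{-C_0}\Delta$.
\end{proposition}

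\begin{proof}
Put $h_j(W)=\log_r\big(H_{z,j}(W)/\Delta^{\dim W}\big)$.
The function $h_j$ depends only on $z\bmod\pi^j$, it vanishes at $0$ and $V$, and $h_0\geq0$.
We need three further properties.
\begin{enumerate}
\item[(a)] $h_j(W\cap W')+h_j(W+W')\leq h_j(W)+h_j(W')$.
\item[(b)] $0\leq h_{j-1}(W)-h_j(W)\leq6$.
\item[(c)] If $h_j(W)<h_{j-1}(W)$, then $z$ lies in one of at most $36$ classes modulo $\pi^j$, which depend only on $W$ and $j$.
\end{enumerate}
For (a), represent $W\cap W'$, $W$, $W'$ by $\omega_0$, $\omega_0\wedge\omega_1$, $\omega_0\wedge\omega_2$ with decomposable $\omega_0,\omega_1,\omega_2$.
Each norm in the definition of $H_{z,j}$ satisfies
\begin{align*}
\norm{\omega_0}\,\norm{\omega_0\wedge\omega_1\wedge\omega_2}\leq\norm{\omega_0\wedge\omega_1}\,\norm{\omega_0\wedge\omega_2}.
\end{align*}
Indeed, after an isometric change of basis $\omega_0$ represents a coordinate subspace, and this is Hadamard's inequality in the quotient.
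At $\pi$ we argue over the valued field $K_\pi(t)$.

For (b) and (c) we may assume $0<\dim W<d$.
Then $(\wedge^iM(t))\omega$ has at most six coordinates, each of degree at most six, and (b) follows from \eqref{eq:roots}.
If $h_j(W)<h_{j-1}(W)$, then by \eqref{eq:roots} some non-zero coordinate has a root $\alpha$ with $|z-\alpha|_\pi<r^{-(j-1)}$.
For given $\alpha$ this determines $z\bmod\pi^j$, which proves (c).

Now set $m=2\lceil\log_2(216k)\rceil$, $T=6m$, and $\kappa(i)=i(d-i)$.
Call $j$ \emph{deep} if $h_j(W)<-T\kappa(\dim W)$ for some subspace $W$.
By (b), no $j\leq m$ is deep.

We claim that if $j$ is not deep, then for each $i$ there is at most one subspace $W$ of dimension $i$ with
\begin{align}\label{eq:candidate}
h_j(W)<-T\kappa(i)+T.
\end{align}
Suppose that $W\neq W'$ both have dimension $i$, and let $\dim(W\cap W')=i-e$ with $e\geq1$.
By (a),
\begin{align*}
h_j(W)+h_j(W')\geq-T\kappa(i-e)-T\kappa(i+e)=-2T\kappa(i)+2Te^2.
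\end{align*}
So they cannot both satisfy \eqref{eq:candidate}, as claimed.

Consider the event that $j\leq k$ is the first deep index and is witnessed by a subspace $W$ of dimension $i$.
Then $j>m$, and $j-m$ is not deep.
By (b), $W$ satisfies \eqref{eq:candidate} at the index $j-m$.
Hence $W$ is determined by $i$, $j$, and $z\bmod\pi^{j-m}$.
As $j-1$ is not deep, we also have $h_j(W)<h_{j-1}(W)$.
By (c) and \eqref{eq:spread}, the event has probability at most $36\cdot2^{-m/2}$.

Summing over $j\leq k$ and $i\leq3$, the probability that some $j\leq k$ is deep is at most $108k\,2^{-m/2}\leq\frac12$.
If $k$ is not deep, every line satisfies $h_k(W)\geq-3T=-18m$.
Finally, $r^{18m}\leq k^{C_0}$ for a suitable $C_0(r)$.
\end{proof}

Both applications use the following observation.
Let $w$ be a word of length $k$, let $z=z(w)$, and let $\xi\in R\otimes K$.
Then
\begin{align}\label{eq:integral}
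\xi w\in R\quad\Longrightarrow\quad\Big\|\xi\mat{\pi^k}{t}{0}{1}\Big\|_{z,k}\leq1.
\end{align}
Indeed, the matrix is the product of $\xi\smat{\pi^k}{z}{0}{1}$, which is integral by Lemma~\ref{lem:coding}, and of $\smat{1}{(t-z)/\pi^k}{0}{1}$, which has norm one.

\subsection{The counting problem over function fields}
We prove Theorem~\ref{thm:pairs}(1).
By enlarging $C$ we may assume that $\ell$ is large.
Let $k$ be the largest even integer with
\begin{align}\label{eq:k-ff}
k<3\ell-3C_0\log_r(3\ell);
\end{align}
then $k\geq2\ell$.
Let $E$ be the $\F_r$-vector space of all $y\in R$ of degree at most $k-2\ell$ in $\tau$.
We call a word $w$ of length $k$ \emph{good} if the map $y\mapsto\Tr(y\bar w)$ is injective on $E$.

\begin{lemma}\label{lem:good-ff}
The random word $w$ is good with probability at least $\frac12$.
\end{lemma}

\begin{proof}
Let $V$ be the space of elements of trace zero in $R\otimes K$.
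We use the basis $\iota,\tau,\theta\tau$, where $\iota\in\F_{r^2}^\times$ has trace zero and $\theta\in\F_{r^2}\setminus\F_r$.
This is an $\fo$-basis of $V\cap R$.
At $\pi$, write $\xi\in V$ as $\smat{x_1}{x_2}{x_3}{-x_1}$.
The coordinates $x_1,x_2,x_3$ differ from those in our basis by an element of $\GL_3(\cO)$.
Define
\begin{align*}
M(t)\xi=\big(x_1-x_3t,\ x_2+2x_1t-x_3t^2,\ \pi^kx_3\big).
\end{align*}
The determinant is $\pi^k$ up to a unit, so $\Delta=r^{-k/3}$.

Each of $x_1,x_2,x_3$ occurs, up to sign, as a coefficient of one of the first two components.
Moreover,
\begin{align*}
(x_1-x_3t)\wedge(x_2+2x_1t-x_3t^2)=x_1\wedge x_2+t\,x_2\wedge x_3+t^2\,x_1\wedge x_3 .
\end{align*}
In every characteristic, a subspace $W$ of dimension one or two therefore satisfies $H_0(W)\geq\prod_v\norm{\omega}_v\geq1$.
So Proposition~\ref{prop:nondiv} applies.
With probability at least $\frac12$, every line $W$ has
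\begin{align}\label{eq:lower-ff}
H_{z,k}(W)\geq k^{-C_0}r^{-k/3}>r^{-\ell},
\end{align}
where the last step uses \eqref{eq:k-ff}.

Suppose that $w$ is not good, and let $y\in E$ be non-zero with $\Tr(y\bar w)=0$.
Then $\xi=yw^{-1}=y\bar w/\pi^k$ is a non-zero element of $V$, and $\norm{\xi}_v\leq1$ at all finite places $v\neq\pi$.
The element $y\bar w$ has degree at most $2k-2\ell$ in $\tau$, so its coordinates have degree at most $k-\ell$ in $u$.
Thus $\norm{\xi}_\infty\leq r^{-\ell}$.
Lastly, the components of $M(t)\xi$ are, up to sign, entries of
\begin{align*}
\mat{1}{-t}{0}{1}\xi\mat{\pi^k}{t}{0}{1}
=\mat{\pi^k(x_1-x_3t)}{x_2+2x_1t-x_3t^2}{\pi^kx_3}{x_3t-x_1}.
\end{align*}
Since $|t|_{z,k}\leq1$, we get $\norm{M(t)\xi}_{z,k}\leq1$ from \eqref{eq:integral}.
Hence $H_{z,k}(K\xi)\leq r^{-\ell}$, and \eqref{eq:lower-ff} fails.
\end{proof}

\begin{lemma}\label{lem:count-ff}
Every element of $G$ is the image of at most $2^{\ell+1}$ good words.
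\end{lemma}

\begin{proof}
Fix a word $w_0$ of length $k$ with the given image.
Words of length $k$ have degree $k$ in $\tau$, and $g$ has degree $2\ell$ in $\tau$.
By \eqref{eq:collision}, every word $w_1$ with the same image is therefore of the form $\pm(w_0+gy)$, where $y\in E$ is a zero of
\begin{align*}
\Phi(y)=\Tr(y\bar w_0)+g\Nr(y)\in\F_r[u].
\end{align*}
This polynomial has degree at most $k-\ell$ in $u$.
Divide it by $g$.
The coefficients of the remainder are linear in $y$.
The quotient has $k-2\ell+1\leq\ell$ coefficients, each of degree at most two in $y$.

Let $\mathbf V\subset E\otimes\overline{\F}_r$ be the common zero set of all these coefficients.
B\'ezout's inequality \cite[Ex.~12.3.1]{Fulton} states that the number of irreducible components of an intersection of hypersurfaces is at most the product of their degrees.
So $\mathbf V$ has at most $2^\ell$ isolated points.

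The differential of $\Phi$ at $y$ is
\begin{align*}
y'\mapsto\Tr(y'\bar w_0)+g\Tr(y'\bar y)=\pm\Tr(y'\bar w_1).
\end{align*}
If $w_1$ is good, this $\F_r$-linear map is injective, and it remains so over $\overline{\F}_r$.
Then the Zariski tangent space of $\mathbf V$ at $y$ vanishes, and $y$ is an isolated point.
The sign accounts for the remaining factor of two.
\end{proof}

By Lemmas~\ref{lem:good-ff} and~\ref{lem:count-ff}, by \eqref{eq:conclusion}, and since $ab\leq r^2$, we have
\begin{align*}
|A|\geq2^{-\ell-2}(ab)^{k/2}\geq2^{-\ell-2}\,r^{-(3\ell-k)}(ab)^{3\ell/2}.
\end{align*}
As $3\ell-k=O_r(\log\ell)$, this proves Theorem~\ref{thm:pairs}(1).

\subsection{The counting problem over the integers}
We turn to Theorem~\ref{thm:pairs}(2), where we may assume that $q$ is large in terms of $p$.
Identify $R$ with the Euclidean lattice $\Z^4$, so that $\Nr(x)=|x|^2$ and $\Tr(x\bar y)=2\langle x,y\rangle$.
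Let $k$ be the largest even integer for which $Y=2p^{k/2}/q$ satisfies
\begin{align}\label{eq:k-Z}
Y^3<k^{-C_0}q^{3/4}.
\end{align}
Then $k=\frac52\log_pq-O_p(\log\log q)$, and in particular $p^k\geq q^{3/2}$.
We call a word $w$ of length $k$ \emph{good} if the lattice $\Z w+qR$ contains no non-zero vector of length at most $Y^3$.

\begin{lemma}\label{lem:good-Z}
The random word $w$ is good with probability at least $\frac12$.
\end{lemma}

\begin{proof}
Let $V=R\otimes\Q$, with the above Euclidean structure and with the basis $1,q\mathrm i,q\mathrm j,q\mathrm k$ of $\Lambda=\Z+qR$.
Note that $\Lambda\otimes\Z_p=\Mat_2(\Z_p)$.
For $\xi=\smat{x_1}{y_1}{x_2}{y_2}$ define
\begin{align*}
M(t)\xi=\xi\mat{p^k}{t}{0}{1}=\mat{p^kx_1}{y_1+tx_1}{p^kx_2}{y_2+tx_2}.
\end{align*}
Then $\Delta^4=q^3p^{-2k}$, so $\Delta=q^{3/4}p^{-k/2}\leq1$.

We verify the hypothesis of Proposition~\ref{prop:nondiv}.
Represent a subspace $W$ of dimension $i$ by a primitive $\omega\in\bigwedge^i\Lambda$.
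Then $H_0(W)=|\omega|\cdot\norm{(\wedge^iM(t))\omega}_{z,0}$.
Since $\omega$ is divisible by $q^{i-1}$ in $\bigwedge^iR$, we have $|\omega|\geq q^{i-1}$.
\begin{itemize}
\item Let $i=1$. All four coordinates occur as coefficients in the second column, so $H_0(W)\geq1\geq\Delta$.

\item Let $i=2$ and $\omega=\xi\wedge\xi'$ with $\xi,\xi'\in\Lambda$.
Let $\eta\in R$ be the trace zero part of $\bar\xi\xi'$.
Then $|\eta|^2=|\xi|^2|\xi'|^2-\langle\xi,\xi'\rangle^2=|\omega|^2$.
With $\mathbf t=(t,1)^T$, one coordinate of $(\wedge^2M(t))\omega$ is
\begin{align*}
\qquad\det(\xi\mathbf t,\xi'\mathbf t)=\det(\mathbf t,\eta\mathbf t)=\eta_{21}t^2-2\eta_{11}t-\eta_{12}.
\end{align*}
As $p$ is odd, its absolute value $|\cdot|_{z,0}$ is $p^{-e}$, where $p^e$ is the largest power of $p$ dividing $\eta$.
Hence $H_0(W)\geq p^{-e}|\eta|\geq1\geq\Delta^2$.

\item Let $i=3$. The two minors $p^kx_\nu\wedge(y_1+tx_1)\wedge(y_2+tx_2)$, for $\nu=1,2$, have as coefficients $\pm p^k$ times each of the four Pl\"ucker coordinates.
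Hence $H_0(W)\geq q^2p^{-k}\geq q^{9/4}p^{-3k/2}=\Delta^3$.
\end{itemize}
So with probability at least $\frac12$ every line $W$ has
\begin{align}\label{eq:lower-Z}
H_{z,k}(W)\geq k^{-C_0}q^{3/4}p^{-k/2}>Y^3p^{-k/2}.
\end{align}

Let $c\in\Z w+qR$ be non-zero and put $\xi=cw^{-1}=c\bar w/p^k$.
We have $c\bar w\in\Lambda$, so $\norm{\xi}_v\leq1$ at all finite $v\neq p$.
By \eqref{eq:integral}, it follows that $H_{z,k}(\Q\xi)\leq|\xi|=|c|\,p^{-k/2}$.
Thus \eqref{eq:lower-Z} forces $|c|>Y^3$.
\end{proof}

\begin{lemma}\label{lem:count-Z}
Every element of $G$ is the image of $O_\varepsilon(q^\varepsilon)$ good words.
\end{lemma}

\begin{proof}
Fix a good word $w_0$ with the given image.
By \eqref{eq:collision}, it suffices to bound the number of $y\in\Z^4$ with $|w_0+qy|=|w_0|$.
Every such $y$ satisfies
\begin{align*}
|y|\leq Y\quad\text{and}\quad\langle y,w_0\rangle\equiv0\bmod q.
\end{align*}

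Let $y_1,y_2,y_3$ be three solutions, and let $c\in\Z^4$ be their cross product, that is, the vector of signed $3\times3$ minors.
Then $|c|\leq Y^3$.
If the three vectors are linearly dependent modulo $q$, then $c\in qR$.
Otherwise they span the hyperplane $w_0^\perp$ of $\F_q^4$, so $c$ is a multiple of $w_0$ modulo $q$.
In either case $c\in\Z w_0+qR$, and $c=0$ because $w_0$ is good.
So the solutions span a subspace $P\subset\Q^4$ of dimension at most two.

If $\dim P\leq1$, there are at most two solutions.
Otherwise, applying the Gram--Schmidt process to two independent solutions and clearing denominators gives an orthogonal basis $e_1,e_2\in\Z^4$ of $P$ with $n_i=|e_i|^2\leq q^{O(1)}$.
The vectors $w_0+qy$ all have the same length and the same component orthogonal to $P$.
Hence $y$ is determined by the integers $X_i=\langle w_0+qy,e_i\rangle$, and these satisfy
\begin{align*}
(n_2X_1)^2+n_1n_2X_2^2=m
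\end{align*}
for a fixed integer $0\leq m\leq q^{O(1)}$.
If $m=0$, there is one solution.
If $m>0$, the solutions give distinct algebraic integers of norm $m$ in $\Q(\sqrt{-n_1n_2})$.
Their number is at most six times the number of divisors of $m$, which is $O_\varepsilon(q^\varepsilon)$.
\end{proof}

Lemmas~\ref{lem:good-Z} and~\ref{lem:count-Z} together with \eqref{eq:conclusion} give $|A|\gg_\varepsilon q^{-\varepsilon}(ab)^{k/2}$.
Since $ab\leq p^2$, replacing $k$ by $\frac52\log_pq$ costs only a factor $(\log q)^{O_p(1)}$.
This proves Theorem~\ref{thm:pairs}(2), and with it Theorem~\ref{thm:LPS}.

\end{document}
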